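\documentclass[11pt]{article}
\usepackage{amsmath}
\def\Br{{\rm Br}}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{LEPTON FLAVOR VIOLATING HIGGS DECAY\\
FROM THE MUON ENDPOINT AT AN $e^+e^-$ COLLIDER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the search for $h\to\tau^\pm\mu^\mp$ in $e^+e^-\to Zh$, which is limited by the fake signal $h\to\tau^+\tau^-\to\tau^\pm\mu^\mp\nu\bar\nu$. Events are selected by the muon energy in a Higgs rest frame reconstructed from the $Z$ boson alone. We prove that the second moment of the reconstruction error bounds both the signal loss and the fake rate, whatever the shape of the error distribution. We then evaluate this moment, including jet energy resolution and initial state radiation. For $1.05\times10^6$ Higgs bosons at $\sqrt s=240$ GeV and a tagging efficiency of 70\%, the expected 95\% CL limit is $\Br(h\to\tau\mu)<2.2\times10^{-5}$. The existing projection for this sample is $1.4\times10^{-4}$. The calculation is analytic and uses a parametrized detector.
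\end{abstract}

\section{Introduction}

Lepton Flavor Violation (LFV) in a Higgs decay would establish a Yukawa interaction that the Standard Model does not have. We present a selection for $h\to\tau^\pm\mu^\mp$ at an $e^+e^-$ collider whose leading background can be bounded in closed form. It does not use the tau momentum, so it is not tied to one tau decay mode.

The search in $e^+e^-\to Zh$ was proposed by Kanemura {\it et al.}\,\cite{K1,K2}. They identified $h\to\tau\tau$ with a hard muon as the most serious background, named it the fake signal, and found a significance of 6.3 for a branching ratio of $7\times10^{-4}$ with 1 ab$^{-1}$. The strongest detector-level $e^+e^-$ projections that we know of are, at 95\% CL,
\begin{itemize}
\item $1.4\times10^{-4}$ for 5 ab$^{-1}$ at 240 GeV, by Qin {\it et al.}\,\cite{Qin};
\item $8.4\times10^{-5}$ for 5 ab$^{-1}$ at 3 TeV, by Garay, Vega and Roloff\,\cite{CLIC}.
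\end{itemize}
A recent FCC-ee study\,\cite{Sriling} treats the much smaller $\ell^+\ell^-h$ sample. The parton-level study of Chakraborty, Datta and Kundu\,\cite{CDK} quotes about $3\times10^{-5}$. We show below that its cuts admit about 106 fake events rather than 8, which changes its reach to about $9\times10^{-5}$.

Several of our ingredients are known. A cut at the muon endpoint is the usual way to look for $Z\to\tau\mu$\,\cite{Dam}, where the beams fix the parent rest frame. The flat energy spectrum in the two-body decay of a boosted scalar is used in Refs.\,\cite{Kawabata,Agashe}, and mass-constrained fits are standard. The new results are the bound on the fake rate for a mismeasured frame, its near optimality, the bound on the frame error, and the resulting reach.

We begin with the coupling and the size it can have. We then bound the signal and fake rates for an arbitrary estimate of the Higgs momentum, and construct such an estimate. Finally we add the other backgrounds and obtain the expected limit.

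\section{LFV Yukawa Coupling}

We write
\begin{equation}
{\cal L}=-h\,(Y_L\,\overline{\tau_R}\mu_L+Y_R\,\overline{\tau_L}\mu_R)+{\rm H.c.},\qquad
\Br(h\to\tau^\pm\mu^\mp)=\frac{m_hY^2}{8\pi\Gamma_h},
\end{equation}
with $Y^2=|Y_L|^2+|Y_R|^2$ and $\Gamma_h=4.1$ MeV. The CMS limit on the branching ratio is $1.5\times10^{-3}$\,\cite{CMS}.

In the Minimal Supersymmetric Standard Model the coupling arises at one loop. Aloni, Nir and Stamou\,\cite{ANS} studied $r_{\tau\mu}=\Br(h\to\tau\mu)/\Br(h\to\tau\tau)$ subject to vacuum stability. Near the decoupling limit they found at most about $10^{-4}$ from slepton mass mixing, and values of order $10^{-3}$ from tuned trilinear terms. The projection of Ref.\,\cite{Qin} corresponds to $r_{\tau\mu}=2\times10^{-3}$, so a better sensitivity is needed to enter this range. We use the two parameter sets of Ref.\,\cite{K1} only to compare methods.

\section{Signal and Fake Signal}

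The two processes to be separated are
\begin{equation}
e^+e^-\to Zh\to Z\tau^\pm\mu^\mp,\qquad
e^+e^-\to Zh\to Z\tau^+\tau^-\to Z\tau^\pm\mu^\mp\nu\bar\nu .
\end{equation}
Let $p$ be the Higgs momentum and $x=2p_\mu\cdot p/m_h^2$. We treat the decays at tree level and neglect $m_\tau^2/m_h^2$ and $m_\mu^2/m_\tau^2$. The signal then has $x=1$.

Each tau from $h\to\tau\tau$ is by itself unpolarized, and its muon has the known spectrum $\frac53-3x^2+\frac43x^3$\,\cite{BHM}. The fraction of fake events with $x>1-u$ is therefore
\begin{equation}
F(u)=u^2\Big[1+\frac{u(1-u)}3\Big]\le\frac{13}{12}\,u^2,\qquad 0\le u\le1 .
\label{F}
\end{equation}

The momentum $p$ is not known exactly. Let $\hat p$ be any estimate with $\hat p^2=m_h^2$ and positive energy that does not use the Higgs decay products. Define
\begin{equation}
\hat x=\frac{2p_\mu\cdot\hat p}{m_h^2},\qquad
\cosh\eta=\frac{p\cdot\hat p}{m_h^2},\qquad
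\sigma^2=\frac13\av{\eta^2}.
\end{equation}
Here $\eta$ is the rapidity between the true and the estimated rest frames. The average may be taken after any cut that does not involve the Higgs decay products.

{\it For every distribution of $\eta$ and every $0<\delta<1$, the cut $\hat x>1-\delta$ has the efficiencies}
\begin{equation}
\epsilon_{\rm signal}\ge1-\frac{2\sigma^2}{9\delta^2},\qquad
\epsilon_{\rm fake}\le\frac{13}{12}\,(\delta^2+\sigma^2).
\label{main}
\end{equation}

To prove this, go to the true rest frame. There $\hat x=xS$ with $S=\cosh\eta-\sinh\eta\cos\theta$, where $\theta$ is the angle between the muon and the spatial part of $\hat p$. The Higgs boson is a narrow scalar, so $\cos\theta$ is uniform and independent of $x$, and $x$ is independent of $\eta$. At fixed $\eta$ the factor $S$ is thus uniform on $[e^{-\eta},e^{\eta}]$, which gives
\begin{equation}
\av{S^{-1}}=\frac{\eta}{\sinh\eta},\qquad \av{S^{-2}}=1 .
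\end{equation}

A signal event is lost when $S<1-\delta$. With $y_+=\max(y,0)$, this has probability
\begin{equation}
\frac{(1-\delta-e^{-\eta})_+}{2\sinh\eta}\le\frac{(\eta-\delta)_+}{2\eta}\le\frac{2\eta^2}{27\delta^2}.
\end{equation}
The last step holds because $(\eta-\delta)/\eta^3$ is largest at $\eta=3\delta/2$. It is the step used in Gauss's inequality for unimodal distributions.

A fake event passes when $x>(1-\delta)/S$. By Eq.\,(\ref{F}), this has probability at most
\begin{equation}
\frac{13}{12}\Big\langle\Big(1-\frac{1-\delta}{S}\Big)^2\Big\rangle
=\frac{13}{12}\Big[\delta^2+2(1-\delta)\Big(1-\frac{\eta}{\sinh\eta}\Big)\Big]
\le\frac{13}{12}\Big[\delta^2+\frac{\eta^2}{3}\Big],
\end{equation}
where we used $\eta/\sinh\eta\ge e^{-\eta^2/6}\ge1-\eta^2/6$. Averaging both bounds over $\eta$ proves Eq.\,(\ref{main}). No expansion in $\eta$ was made, so non-Gaussian tails enter only through $\sigma$.

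Given only $\sigma$, little more can be guaranteed. Take $\eta=\sqrt3\,\sigma$ in every event and work to leading order in $\sigma$. On the interval $|\hat x-1|<\eta$ the signal density is $1/(2\eta)$, and the fake density is $(1+\eta-\hat x)^2/(2\eta)$. A set of $\hat x$ values with signal efficiency $\epsilon$ covers a length $2\eta\epsilon$ of this interval. Hence
\begin{equation}
\epsilon_{\rm fake}\ge\int_0^{2\eta\epsilon}\frac{y^2\,dy}{2\eta}=4\epsilon^3\sigma^2 .
\label{lower}
\end{equation}
Our working point will be $\sigma=0.016$ and $\delta=0.02$, where Eq.\,(\ref{main}) gives $\epsilon_{\rm signal}\ge0.858$ and $\epsilon_{\rm fake}\le7.1\times10^{-4}$. At that signal efficiency Eq.\,(\ref{lower}) gives $6.5\times10^{-4}$. No selection on $\hat x$ can improve the guarantee by more than about 10\%.

\section{Reconstruction of the Higgs Momentum}

We use hadronic $Z$ decays. Let $P=(\sqrt s,\vec0)$, and let $q$ and $Q$ be the true and the measured momentum of the hadronic system. We rescale $Q$ so that the recoil has the Higgs mass:
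\begin{equation}
\hat p=P-\rho\,Q,\qquad
\rho=\frac{s-m_h^2}{P\cdot Q+\sqrt{(P\cdot Q)^2-Q^2(s-m_h^2)}} .
\label{fit}
\end{equation}
This estimate does not depend on the overall jet energy scale and makes no use of the $Z$ mass.

We work to first order in the missing momentum $R=k+q-Q$, where $k$ is carried off by initial state radiation (ISR). Since $P=p+q+k$, we have $\hat p-p=R-(\rho-1)q$. From now on components refer to the Higgs rest frame. The mass constraint sets the time component of $\hat p-p$ to zero, so that
\begin{equation}
\eta=\frac{|\vec V|}{m_h},\qquad \vec V=\vec R-R^0\,\vec b,\qquad \vec b=\frac{\vec q}{q^0}.
\label{V}
\end{equation}
The laboratory moves along $\vec b$ with velocity $\beta=|\vec q\,|/(q^0+m_h)<b$ and Lorentz factor $\gamma$. For $\sqrt s=240$ GeV, $m_h=125$ GeV and $m_Z=91.19$ GeV,
\begin{equation}
q^0=134.6\ {\rm GeV},\qquad b=0.736,\qquad \beta=0.382,\qquad \gamma=1.082 ,
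\end{equation}
and the laboratory energy of the $Z$ is $E_Z=\gamma q^0(1-\beta b)=104.8$ GeV.

\paragraph{Jet energy resolution.}
Let the four-momentum of each particle from the $Z$ be multiplied by $1+e_i$. The $e_i$ are independent Gaussians of mean zero and variance $\xi^2/E_i$, where $E_i$ is the laboratory energy. The total energy then has the resolution $\xi\sqrt{E_Z}$. We take $\xi=0.3\ {\rm GeV}^{1/2}$, as in Ref.\,\cite{K2}.

{\it For every hadronic final state, the jet contribution to $\vec V$ satisfies}
\begin{equation}
\av{|\vec V_{\rm jet}|^2}\le\frac{\xi^2m_Z^2}{E_Z}=7.14\ {\rm GeV}^2 .
\label{jet}
\end{equation}

To see this, let $E_i^*$ and $\vec v_i$ be the energy and velocity of particle $i$, and let $c_i$ be the component of $\vec v_i$ along $\vec b$. Then
\begin{equation}
\vec V_{\rm jet}=-\sum_ie_iE_i^*(\vec v_i-\vec b),\qquad
D_i\equiv\frac{E_i^*}{E_i}=\frac1{\gamma(1-\beta c_i)} .
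\end{equation}
Since $|\vec v_i|\le1$,
\begin{equation}
\av{|\vec V_{\rm jet}|^2}\le\xi^2\sum_iE_i^*\,g(c_i),\qquad
g(c)=\frac{1+b^2-2bc}{\gamma(1-\beta c)}
=\frac1\gamma\Big[\frac{2b}\beta-\frac{2b/\beta-1-b^2}{1-\beta c}\Big].
\end{equation}
The function $g$ is concave because $2b/\beta>2>1+b^2$. The weights $E_i^*/q^0$ sum to one and give $c_i$ the mean $b$. Jensen's inequality bounds the sum by $q^0g(b)=m_Z^2/E_Z$, which proves Eq.\,(\ref{jet}).

We also need the jet part of $R^0$, namely $a=-\sum_ie_iE_i^*$. Its variance is $\sigma_a^2=\xi^2\sum_iE_i^*D_i$. As a function of $c_i$, $D_i$ is convex and lies below the chord $\gamma(1+\beta c_i)$. Therefore
\begin{equation}
\xi^2(q^0)^2/E_Z\le\sigma_a^2\le\xi^2q^0\gamma(1+\beta b).
\end{equation}
This confines $\sigma_a$ between 3.95 and 4.10 GeV, and we set $\sigma_a=4$ GeV.

Because $\sum_iE_i^*(\vec v_i-\vec b)=0$, the covariance of $a$ and $\vec V_{\rm jet}$ can be written as
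\begin{equation}
\vec C=\xi^2\sum_iE_i^*(D_i-\gamma)(\vec v_i-\vec b).
\end{equation}
We have $|D_i-\gamma|\le\gamma\beta$ and $\sum_iE_i^*|\vec v_i-\vec b|^2\le q^0(1-b^2)$. The Cauchy--Schwarz inequality then gives $|\vec C|\le\xi^2\gamma\beta m_Z=3.4$ GeV$^2$.

\paragraph{Initial state radiation.}
We represent ISR by one photon along either beam, with the exponentiated spectrum\,\cite{KF}
\begin{equation}
{\rm Prob}(E_\gamma<E)=\Big(\frac{E}{E_{\max}}\Big)^{\zeta},\qquad
\zeta=\frac{2\alpha}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big)=0.117 .
\end{equation}
The $Zh$ threshold sets $E_{\max}=22.6$ GeV. The true spectrum is softer, because the cross section falls towards threshold.

Let $\omega$ and $\vec n_\gamma$ be the photon energy and direction in the Higgs frame. Then $\vec V=\vec V_{\rm jet}+\omega(\vec n_\gamma-\vec b)$. We remove hard radiation by a cut on the ordinary recoil mass,
\begin{equation}
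\sqrt{(P-Q)^2}-m_h\simeq a+\omega<W,\qquad W=6\ {\rm GeV}.
\label{window}
\end{equation}
Put $t=W/\sigma_a=1.5$ and define
\begin{equation}
I_\kappa=\int_0^\infty\frac{dy}{\sqrt{2\pi}}\,y^\kappa e^{-(y-t)^2/2}
=\frac{e^{-t^2/2}}{\sqrt{2\pi}}\sum_{j\ge0}\frac{t^j}{j!}\,
2^{\frac{j+\kappa-1}2}\,\Gamma\Big(\frac{j+\kappa+1}2\Big).
\end{equation}
The series gives $I_\zeta=0.968$, $I_{1+\zeta}=1.652$ and $I_{2+\zeta}=3.559$.

Let $\vartheta$ be the laboratory angle between the photon and the $Z$. At fixed $\vartheta$, $\omega$ follows the same power law as $E_\gamma$, with endpoint $\Omega=\gamma(1+\beta\cos\vartheta)E_{\max}$. Using $\av{\Omega^{-\zeta}}\simeq(\gamma E_{\max})^{-\zeta}$, the efficiency of the cut (\ref{window}) and the moments after it are
\begin{align}
\epsilon_W&=\Big(\frac{\sigma_a}{\gamma E_{\max}}\Big)^\zeta I_\zeta=0.78,\\
\av{\omega^2}&=\frac{\zeta}{2+\zeta}\,\sigma_a^2\,\frac{I_{2+\zeta}}{I_\zeta}=3.25\ {\rm GeV}^2,\\
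\av{a^2}&=\sigma_a^2\,\frac{I_{2+\zeta}-2tI_{1+\zeta}+t^2I_\zeta}{I_\zeta}=0.81\,\sigma_a^2,\\
\av{a\omega}&=\frac{\zeta}{1+\zeta}\,\sigma_a^2\,\frac{tI_{1+\zeta}-I_{2+\zeta}}{I_\zeta}=-\zeta\sigma_a^2 .
\end{align}
These moments do not depend on $\vartheta$. At this energy the $Z$ is produced almost isotropically. Aberration then gives $\vec n_\gamma$ a mean component $2\beta/3\simeq0.25$ along $\vec b$, so that $\av{|\vec n_\gamma-\vec b|^2}\simeq1.17$, which we round up to 1.2.

Now write $\vec V_{\rm jet}=\vec C\,a/\sigma_a^2+\vec V'$, where $\vec V'$ is independent of $a$ and hence of the cut. Since $\av{a^2}<\sigma_a^2$, Eq.\,(\ref{jet}) remains valid after the cut. The cross term between jets and ISR is at most $2\zeta|\vec C|\sqrt{1.2}$, which is below $0.9$ GeV$^2$. Altogether,
\begin{equation}
\av{|\vec V|^2}\le(7.14+1.2\times3.25+0.9)\ {\rm GeV}^2<12\ {\rm GeV}^2,
\qquad \sigma\le0.016 .
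\label{sigma}
\end{equation}
This holds to first order in $R$. Corrections are of relative size $W/m_h\simeq5\%$. A muon momentum resolution and a beam energy spread of 0.2\% each would together raise $\sigma^2$ by about 3\%.

\section{Signal at an $e^+e^-$ Collider}

We require an isolated muon, an isolated tau candidate of opposite charge that is not a muon, and a remaining hadronic system with mass near $m_Z$. We assume that this tag has a constant efficiency $A$, which also absorbs losses from final state radiation. Our nominal value is $A=0.7$, as in Ref.\,\cite{CDK}.

For $N_h$ Higgs bosons let $N_0=N_h\,\Br(Z\to q\bar q)\,A\,\epsilon_W$. Equation (\ref{main}) gives
\begin{align}
N^{\rm signal}&\ge N_0\,\Br(h\to\tau\mu)\Big(1-\frac{2\sigma^2}{9\delta^2}\Big),\label{Ns}\\
N^{\rm fake}&\le N_0\times2\,\Br(h\to\tau\tau)\,\Br(\tau\to\mu\nu\bar\nu)\times\frac{13}{12}(\delta^2+\sigma^2).\label{Nf}
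\end{align}
We use $\Br(Z\to q\bar q)=0.699$, $\Br(h\to\tau\tau)=0.0627$ and $\Br(\tau\to\mu\nu\bar\nu)=0.174$. Below, $N^{\rm signal}$ and $N^{\rm fake}$ denote the right-hand sides.

\paragraph{Other backgrounds.}
Three further sources of a genuine tau and muon reach the endpoint. The figures given for them are estimates, not bounds.

(i) {\it Continuum $q\bar q\tau\tau$.} We normalize this by lepton universality to the CEPC full simulation at 250 GeV\,\cite{Cui}. For $120<m_{\mu\mu}<130$ GeV and $m_{jj}>76$ GeV, its Table 2 has 2917 continuum events and 127.5 events of $h\to\mu\mu$, whose branching ratio is $2.18\times10^{-4}$. The continuum is thus equivalent to a Higgs branching ratio of $\nu=5.0\times10^{-4}$ per GeV of pair mass. We use this value at 240 GeV and ignore its decrease above $m_h$.

Consider a pair of mass $m_h(1+\Delta)$ and a muon in the direction $\vec n$. The argument leading to Eq.\,(\ref{V}), together with the cut (\ref{window}), gives
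\begin{equation}
\hat x\simeq x\big[1+\Delta+\vec n\cdot(\Delta\,\vec b-\vec V/m_h)\big],\qquad
\Delta<z\equiv\frac{W-a-\omega}{m_h}.
\end{equation}
We average over isotropic $\vec n$ and integrate over $\Delta$. The factor $\delta^2+\sigma^2$ in Eq.\,(\ref{Nf}) is then replaced by
\begin{equation}
K\simeq\Big\langle\frac{(\delta+z)^3}{3}+\frac{b^2z^3}{9}+\sigma^2(\delta+z)\Big\rangle
=2.1\times10^{-4}\qquad(\omega=0).
\end{equation}
ISR multiplies the dominant cubic term by at most $6/[(1+\zeta)(2+\zeta)(3+\zeta)]=0.81$. Tau polarization can at most double the rate, because the unpolarized spectrum is the mean of the two helicity spectra. With this worst case,
\begin{equation}
\frac{N^{\rm cont}}{N^{\rm fake}}\simeq
\frac{2\times0.81\,\nu\,m_hK}{\epsilon_W\,\Br(h\to\tau\tau)\,(\delta^2+\sigma^2)}\simeq0.7 .
\end{equation}

(ii) {\it $ZZ\gamma$ with $Z\to\tau\tau$.} A hard ISR photon can lift the recoil mass to $m_h$. With $\sigma_{ZZ}/\sigma_{Zh}\simeq5$, the analogue of $\nu$ is
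\begin{equation}
2\,\Br(Z\to\tau\tau)\,\frac{\sigma_{ZZ}}{\sigma_{Zh}}\,\frac{2\zeta m_h}{m_h^2-m_Z^2}\simeq3\nu .
\end{equation}
The tau energy is now spread over a fraction $1-m_Z^2/m_h^2=0.47$ of its maximum. This replaces $u^2$ in Eq.\,(\ref{F}) by about $u^3/(3\times0.47)$. The relevant $u$ is about 0.1 or less and the taus are weakly polarized, so scaling from (i) gives about $0.1\,N^{\rm fake}$.

(iii) {\it $h\to WW^*\to\mu\nu\tau\nu$.} Near $x=1$ the muon comes from the on-shell $W$. Put $r=m_W^2/m_h^2$, $w=m_{\tau\nu}^2/m_h^2$ and $\lambda=(1-r-w)^2-4rw$, and let $\theta$ be the decay angle of this $W$. The standard distribution\,\cite{Barger} is
\begin{equation}
\frac{d\Gamma}{dw\,d\cos\theta}\propto\frac{\sqrt\lambda}{(r-w)^2}
\Big[\frac34(\lambda+4rw)\sin^2\theta+3rw(1+\cos^2\theta)\Big].
\end{equation}
The right-hand side integrates to $0.18$, and either $W$ can be on shell. Near the endpoint $1-x\simeq w/(1-r)+(1-r)(1-\cos\theta)/2$. The fraction with $x>1-u$ is therefore
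\begin{equation}
\frac{(1-r)^2(1+2r)}{0.36\,r^2}\,u^3\simeq10\,u^3 .
\end{equation}
With a branching ratio of $5\times10^{-3}$ and $\av{u^3}\simeq\delta^3+3\delta\sigma^2$, this also gives about $0.1\,N^{\rm fake}$.

The three sources add up to about $0.9\,N^{\rm fake}$. We take the total background $B$ to be $2N^{\rm fake}$, rounded up to an integer.

\paragraph{Expected limit.}
We follow the convention of Ref.\,\cite{Qin}. The excluded signal $N_{95}$ is such that a Poisson variable of mean $B+N_{95}$ is at most $B$ with probability 5\%. Table~\ref{tab} lists the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccccccccc}
\hline
 & $A$ & $\epsilon_W$ & $\sigma$ & $\delta$ & $N^{\rm signal}/\Br$ & $N^{\rm fake}$ & $B$ & $N_{95}$ & limit\\
\hline
(a) & 0.7 & 0.78 & 0.016 & 0.020 & $3.44\times10^5$ & 6.2 & 13 & 7.67 & $2.2\times10^{-5}$\\
(b) & 0.7 & 0.78 & 0.016 & 0.020 & $3.44\times10^5$ & 6.2 & 63 & 14.7 & $4.3\times10^{-5}$\\
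(c) & 0.4 & 0.70 & 0.030 & 0.035 & $1.72\times10^5$ & 10.3 & 21 & 9.24 & $5.4\times10^{-5}$\\
(d) & 0.0736 & 0.78 & 0.016 & 0.020 & $3.61\times10^4$ & 0.65 & 2 & 4.30 & $1.2\times10^{-4}$\\
(e) & 0.7 & 0.78 & 0.016 & 0.020 & $1.47\times10^5$ & 2.7 & 6 & 5.84 & $4.0\times10^{-5}$\\
\hline
\end{tabular}
\caption{Expected 95\% CL limits on $\Br(h\to\tau\mu)$ at 240 GeV. Rows (a)--(d) have $N_h=1.05\times10^6$, and row (e) has $N_h=4.5\times10^5$.}
\label{tab}
\end{table}

Row (a) is our main result, for the sample of Ref.\,\cite{Qin}:
\begin{equation}
\Br(h\to\tau^\pm\mu^\mp)<2.2\times10^{-5},\qquad
Y<1.4\times10^{-4},\qquad r_{\tau\mu}<3.6\times10^{-4}.
\label{result}
\end{equation}
The CL$_s$ prescription, which Ref.\,\cite{CLIC} uses, gives $2.6\times10^{-5}$ instead. For a discovery we use the Poisson significance
\begin{equation}
{\cal Z}=\sqrt{2\big[(N^{\rm signal}+B)\ln(1+N^{\rm signal}/B)-N^{\rm signal}\big]} .
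\end{equation}
It reaches 5 with 22 signal events, that is, at a branching ratio of $6.4\times10^{-5}$.

Rows (b) and (c) test effects that we have not calculated. Row (b) adds 50 events with a misidentified tau. About 800 would be needed to bring the limit back to $1.4\times10^{-4}$. Row (c) lowers the efficiencies and adds 30 GeV$^2$ to Eq.\,(\ref{sigma}), as an allowance for neutrinos in jets, beamstrahlung or a poorer calorimeter.

\paragraph{Comparison with earlier work.}
Reference\,\cite{Qin} uses only $\tau\to e\nu\bar\nu$. Row (d) adopts its preselection efficiency for that mode, and shows that most of our gain comes from including the other tau decays. The endpoint cut keeps the background small when they are included. We have 13 events at a total efficiency of 47\%, against 5 events at 5.2\% in that study.

Reference\,\cite{CDK} requires $|m_{\mu\tau}-m_h|<10$ GeV and a missing energy below 20 GeV, at parton level and $\sqrt s=250$ GeV. A fake event has $m_{\mu\tau}^2=xm_h^2$, so the first cut means $1-x<0.154$. The two neutrinos then carry less than 16 GeV, and the second cut is always passed. For $N_h=4.5\times10^5$, Table 2 of that paper lists 1983 signal events at a branching ratio of 1\%. Equation (\ref{F}) then implies
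\begin{equation}
\frac{1983}{0.01}\times2\times0.0627\times0.174\times F(0.154)\simeq106
\end{equation}
fake events, where the table lists 8. With $N_{95}=18.6$ the limit of that selection is $9\times10^{-5}$. For the same $N_h$, row (e) gives $4.0\times10^{-5}$ with resolution and the other backgrounds included. This is weaker than the number quoted in Ref.\,\cite{CDK}, but stronger than the corrected one by a factor above two.

Last, we take the setting of Refs.\,\cite{K1,K2}: $m_h=123$ GeV, $\sqrt s\simeq265$ GeV, no ISR, and the fake signal as the only background. In Case 1 the $jj\tau\mu$ channel has 118 signal events and 5200 fake events before the cut, of which 460 survive their selection. Equation (\ref{jet}) with $E_Z=120$ GeV gives $\sigma^2\le1.4\times10^{-4}$. For $\delta=0.02$ we obtain $N^{\rm signal}\simeq109$ and $N^{\rm fake}\simeq3.0$.

This channel alone yields ${\cal Z}=24$, compared with their combined significance of 6.3. For Case 2 it yields ${\cal Z}=11$, compared with 2.0. Much of this change is due to the known spectrum (\ref{F}). The forward-emission approximation of Ref.\,\cite{K2} makes the fake fraction linear in $u$, whereas it is quadratic.

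\section{Summary}

We have shown that one number, the mean square rapidity error of the reconstructed Higgs frame, controls the fake signal in the search for $h\to\tau^\pm\mu^\mp$. The bounds (\ref{main}) hold for any error distribution and are nearly optimal at our working point. The rescaled recoil (\ref{fit}) gives $\sigma\le1.6\%$ in our model of jet resolution and ISR. The expected limit for 5 ab$^{-1}$ at 240 GeV is then $2.2\times10^{-5}$, about six times below the existing projection for that sample.

The numerical limit rests on the detector model, on an assumed tagging efficiency, and on estimates of the remaining backgrounds. It has not been checked by simulation, and tau misidentification in particular requires one. Under the two degraded sets of assumptions that we considered, the limit stays below $6\times10^{-5}$.

\end{document}
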